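\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}

\title{A simpler proof of the communication bounds for MMS allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feige studied how many bits $n$ agents must send in order to divide $m$ indivisible goods so that each of them gets her maximin share (MMS). With shared randomness, he showed that the expected number of bits per agent is $\Theta(1)$ for unit demand valuations, $\Theta(\log\frac{m}{n})$ for binary valuations, and $\Omega(\frac{m}{n})$ for 2-valued valuations.

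We give a simpler proof of this theorem. The original proof has separate protocols for unit demand and for binary valuations, and the latter is analysed through martingale concentration. We obtain both upper bounds from one protocol, whose analysis rests on Chebyshev's inequality for the number of collisions in a random partition of the items. For binary valuations in which no agent has an MMS above $k$, this protocol uses $O(\log(k+1))$ bits per agent, however many items there are.
\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible items is to be divided among $n$ agents of equal entitlement. Agent $i$ has a non-negative valuation $v_i$ over sets of items, which only she knows. An allocation is a partition of $\items$ into bundles $A_1,\ldots,A_n$, one for each agent. We ask how much the agents need to say before a fair allocation can be announced.

For the maximin share, this question is addressed by the main theorem of Feige~\cite[Theorem~1 and Table~1]{Fei25}. In this paper we give a shorter and more elementary proof of that theorem, including every entry of its table.

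\subsection{The MMS and classes of valuations}

\begin{definition}[\cite{Bud11}]
The {\em maximin share} (MMS) of agent $i$ is the largest value $x$ such that $\items$ can be split into $n$ bundles, each worth at least $x$ under $v_i$. In an {\em MMS allocation}, each agent values her own bundle at least at her MMS.
\end{definition}

Three classes of valuations concern us.

\begin{itemize}
\item {\em Unit demand}: a set is worth as much as its best item. The MMS is the value of the $n$th best item.
\item {\em Binary}: the valuation is additive, with item values in $\{0,1\}$. The MMS is $\lfloor v_i(\items)/n\rfloor$.
\item {\em 2-valued}: the valuation is additive, with item values in $\{a,b\}$, where $a>b\ge0$ are public and common to all agents. Items of value $a$ are called {\em large}, and the others {\em small}.
\end{itemize}

\subsection{Communication complexity}

We use the model of~\cite{Fei25}. Agents follow the protocol truthfully, all messages are public, and everyone sees a {\em common random string} (CRS). The CRS and the bits sent so far determine who speaks next, whether the protocol has ended, and if so, which allocation it outputs. The output must always be an MMS allocation. The cost of a protocol is the expected number of bits sent, on the worst instance. The least possible cost is the {\em randomized communication complexity} (RCC), and the {\em average} complexity is the RCC divided by $n$. As in~\cite{Fei25}, bounds for MMS allocations refer to $n\ge2$ and $m\ge2n$. Logarithms are to base~2.

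\subsection{Some intuition}

Unit demand and binary valuations lead to the same task.

\begin{definition}
\label{def:demand}
In the {\em demand problem} with public parameter $k\ge1$, agent $i$ privately holds a {\em demand} $k_i\in\{0,\ldots,k\}$ and a set $S_i\subseteq\items$ with $|S_i|\ge nk_i$. We call the members of $S_i$ {\em her items}. The goal is an allocation with $|A_i\cap S_i|\ge k_i$ for all $i$.
\end{definition}

For unit demand, let $S_i$ consist of the $n$ best items of agent $i$, and let $k_i=k=1$. For binary valuations, let $S_i$ consist of her items of value~1, let $k_i$ be her MMS, and let $k=\lfloor m/n\rfloor$. In both cases a solution is an MMS allocation.

We aim at $O(\log(k+1))$ bits per agent. Cake cutting gives $O(\log(2nk))$ bits per agent, which is good enough when $n$ is polynomial in $k$. So we break the items into random blocks, and let only polynomially many (in $k$) agents share each block. Random blocks are not exactly even, and hence we leave out an $O(1/k^2)$ fraction of the agents. These agents are so few that each may spend about $k^2$ bits. That is enough for them to collect their items one by one, from whatever the other agents can spare.

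\subsection{Our main results}

\begin{theorem}[Feige~\cite{Fei25}]
\label{thm:main}
The bounds in Table~\ref{tab:main} hold for MMS allocations. In particular, the average randomized complexity is $\Theta(1)$ for unit demand, $\Theta(\log\frac mn)$ for binary valuations, and $\Omega(\frac mn)$ for 2-valued valuations.
\end{theorem}

\begin{table}[hbt!]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Valuations & RCC & RCC, identical valuations & Average \\
\hline\hline
Unit demand & $\Theta(n)$ & $\Theta(n)$ & $\Theta(1)$ \\
\hline
Binary & $\Theta(n\log\frac mn)$ & $\Theta(n\log\frac mn)$ & $\Theta(\log\frac mn)$ \\
\hline
2-valued & $O(m\log n)$ & $\Theta(m)$ & $\Omega(\frac mn)$ \\
\hline
\end{tabular}
\caption{In the last row, the upper bounds are deterministic and hold for all $a>b\ge0$, and the lower bounds hold whenever $0<b\le a/m$.}
\label{tab:main}
\end{table}

The hard part of Theorem~\ref{thm:main} is the upper bounds in the first two rows. By the reductions above, both are special cases of the following theorem.

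\begin{theorem}
\label{thm:demand}
The demand problem can be solved with $O(n\log(k+1))$ expected bits, for every number of items.
\end{theorem}

The matching lower bounds are in Proposition~\ref{pro:lower}, and the last row is covered by Propositions~\ref{pro:2lower} and~\ref{pro:2upper}. All lower bounds use identical valuations, so they apply to every column. We import one result on fair division, the existence of MMS allocations for 2-valued valuations~\cite{Fei22}. As in~\cite{Fei25}, it is needed only for the $O(m\log n)$ entry.

\subsection{Related work}

The only previous proof of Theorem~\ref{thm:main} that we know is in~\cite{Fei25}. It treats unit demand by swapping and splitting random bundles, and analyses this by a union bound over families of bundles. For binary valuations it uses the cake cutting protocol of Even and Paz~\cite{EP84} when $m/n$ is large. Otherwise, agents take successive prefixes of a random order of the items, and a further procedure serves those who are left over. The lengths of the prefixes are dependent, and bounding the number of agents left over takes an appendix with large deviation estimates, truncation, an induction over the agents, and the Azuma--Hoeffding inequality.

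Our main change is to replace the prefixes by a partition that is fixed, and checked by all agents, before anyone chooses. After the check, the number of agents left over is bounded by counting. The same check lets us serve these agents cheaply, by a procedure that on its own solves the unit demand case. Thus one variance computation (Lemma~\ref{lem:balanced}) replaces both probabilistic analyses, and no separate unit demand protocol is needed.

Several ingredients come from~\cite{Fei25}: sorting the agents by demand, splitting a bundle in which a newcomer sees a surplus, naming the first suitable option in a random list, and random bundling. So do the hard instances (up to parameters) and the protocol for 2-valued valuations, for which we only streamline the calculations. Lemma~\ref{lem:few} is the protocol of~\cite{EP84} with Hoare's selection algorithm~\cite{Hoa61}, a combination also used in~\cite{Fei25}. The device in Lemma~\ref{lem:point} appears in~\cite{HW07}, and counting colliding pairs is familiar from perfect hashing~\cite{FKS84}. Edmonds and Pruhs~\cite{EP06} use balls and bins arguments for approximately fair cake cutting.

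For communication complexity in other fair division settings, see~\cite{PR20,BN19}. For recent results on comparison queries, see~\cite{LLTZ26}. The other theorems of~\cite{Fei25}, such as those on Aprop and EF1 allocations, are not treated here.

\subsection{Preliminaries}

Each random choice below is made with fresh bits of the CRS. To {\em throw} items into bins means to assign each item to a uniformly random bin, independently.

\begin{lemma}
\label{lem:point}
Suppose that an agent finds at least a fraction $p>0$ of a public list of options suitable. Then she can name a suitable option with at most $1+2\log\frac1p$ expected bits.
\end{lemma}

\begin{proof}
Draw options uniformly and independently. The agent sends the index $I$ of the first suitable one, using a self-delimiting code of length at most $1+2\log I$. By concavity, $E[\log I]\le\log E[I]\le\log\frac1p$.
\end{proof}

\section{The approach to lower bounds}

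As in~\cite{Fei25}, we use a form of Yao's principle~\cite{Yao77}.

\begin{lemma}
\label{lem:yao}
Suppose that under some distribution over instances, each fixed allocation is MMS with probability at most $p$. Then every protocol has cost at least $\log\frac1p$.
\end{lemma}

\begin{proof}
Fix the CRS and draw an instance. The transcript determines an allocation that is MMS for this instance, so no transcript has probability above $p$. The transcripts form a prefix-free set, so their expected length is at least their entropy, which is at least $\log\frac1p$. Now average over the CRS.
\end{proof}

\section{Unit demand and binary valuations}

We begin with the lower bound. The three subsections after it prove Theorem~\ref{thm:demand}.

\subsection{The lower bound}

\begin{proposition}
\label{pro:lower}
Even when valuations are identical, the RCC is at least $\frac{n-1}{2}$ for unit demand, and at least $\frac{n-1}{4}\log\frac mn$ for binary valuations.
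\end{proposition}

\begin{proof}
Take $k=1$ for unit demand and $k=\lfloor\frac{m}{2n}\rfloor$ for binary valuations. Fix a set $T$ of $2kn$ items. Give value~1 to the items of a uniformly random $S\subset T$ of size $kn$, and value~0 to all other items. An allocation is MMS exactly when each bundle holds $k$ items of $S$.

Write $c_j=\binom{2j}{j}4^{-j}$. Comparing consecutive terms shows that $\binom{x}{k}2^{-x}$ is largest at $x=2k$, where it equals $c_k$. So an allocation with $x_i=|A_i\cap T|$ is MMS with probability
$$\frac{\prod_i\binom{x_i}{k}}{\binom{2kn}{kn}}=\frac{\prod_i\binom{x_i}{k}2^{-x_i}}{c_{kn}}\le\frac{c_k^n}{c_{kn}}=:p .$$
Since $c_{j+1}/c_j=\frac{2j+1}{2j+2}$, the sequence $jc_j^2$ increases and the sequence $(j+1)c_j^2$ decreases. Hence $c_{kn}^2\ge c_k^2/n$ and $(k+1)c_k^2\le 2c_1^2=\frac12$. Using $n\le2^{n-1}$, we get
$$p^2\le n\,c_k^{2(n-1)}\le(k+1)^{-(n-1)}.$$
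Lemma~\ref{lem:yao} gives the bound $\frac{n-1}{2}\log(k+1)$. In the binary case, $(k+1)^2\ge 2(k+1)\ge\frac mn$.
\end{proof}

\subsection{Warm-up: few agents}

\begin{lemma}
\label{lem:few}
The demand problem with $h$ agents and demands in $\{1,\ldots,k\}$ can be solved with $O(h\log(2hk))$ expected bits.
\end{lemma}

\begin{proof}
Each agent privately reduces $S_i$ to exactly $hk_i$ items. Throw all items into $L=h^3k^2$ slots, and let each agent say whether two of her items share a slot. Repeat until no agent says so. An attempt fails with probability at most $h\binom{hk}{2}/L\le\frac12$, so this costs $O(h)$.

Arrange the slots on a line and proceed recursively. A call consists of $s$ agents and an interval in which each of them, $i$, has at least $sk_i$ items. If $s=1$, the agent takes the interval. Otherwise let $s'=\lfloor s/2\rfloor$, and let the {\em mark} of agent $i$ be the slot of her $(s'k_i)$th item in the interval. Order the agents by mark, breaking ties by name, and cut the interval just after the mark of the agent of rank $s'$. Each of the first $s'$ agents has at least $s'k_i$ items left of the cut. Each other agent has at most $s'k_i$ items there, and so at least $(s-s')k_i$ on the right. This gives two smaller calls.

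To find the cut and the two groups, start with all $s$ agents as candidates for rank $s'$. In each round a random candidate announces her mark, and each other candidate says whether she precedes this pivot. If the pivot has rank $s'$, we are done. If not, dismiss the pivot and the candidates on her wrong side, whose group is now known. A round with $c$ candidates costs at most $c+\lceil\log L\rceil$, and with probability at least $\frac12$ it leaves at most $\frac34c$ candidates. So the call costs $O(s+\log s\cdot\log L)$ in expectation.

At depth $d$ there are at most $2^d$ calls, each with $s\le\lceil h/2^d\rceil$. Summing over all calls, $\sum s=O(h\log h)$ and $\sum\log s=O(h)$, and the lemma follows.
\end{proof}

\subsection{Balanced partitions}
\label{sec:balanced}

In this subsection, assume that $n\ge k^{14}$, and that $1\le k_i\le k$ and $|S_i|=nk_i$ for all $i$. We partition the items into $t$ {\em blocks}, each meant for up to $\sigma$ agents, where
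$$t=\lfloor n/k^{12}\rfloor,\qquad\sigma=k^{12}-k^{10}.$$
A block $B$ is {\em poor} for agent $i$ if $|S_i\cap B|<\sigma k_i$. The partition is {\em balanced} for her if
\begin{enumerate}
\item[(a)] at most $4n/k^{14}$ blocks are poor for her, and
\item[(b)] $\sum_B|S_i\cap B|^2\le 6k^{14}n$.
\end{enumerate}

\begin{lemma}
\label{lem:balanced}
If the items are thrown into $t$ blocks, then with probability at least $\frac12$ the partition is balanced for all agents.
\end{lemma}

\begin{proof}
Let $g=n/t$, so that $k^{12}\le g\le2k^{12}$. Fix an agent $i$ and put $N=nk_i$. Let $Y$ count the unordered pairs of her items that share a block. Then $\sum_B|S_i\cap B|^2=N+2Y$, and so
$$Z:=\sum_B\big(|S_i\cap B|-gk_i\big)^2=N+2Y-N^2/t .$$
Now $Y$ is a sum of $\binom N2$ pairwise independent indicators, each of mean $1/t$. Hence $E[Z]\le N$ and $\mathrm{Var}[Z]\le2N^2/t\le4k^{12}N^2/n$. By Chebyshev's inequality, $Z>N+3k^6N$ has probability at most $\frac{4}{9n}$. So with probability at least $\frac12$, every agent has $Z\le4k^6nk_i$.

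This bound implies (a), because a poor block contributes more than $(k^{10}k_i)^2$ to $Z$. It implies (b), because the sum in (b) equals $Z+ngk_i^2\le4k^7n+2k^{14}n$.
\end{proof}

\subsection{The protocol}

We now prove Theorem~\ref{thm:demand}. First the agents announce their demands, at cost $O(n\log(k+1))$. Agents of demand~0 leave, and $n$ now denotes the number of those who stay. Each of them privately reduces $S_i$ to exactly $nk_i$ items. Rename the agents so that $1\le k_1\le\cdots\le k_n$. If $n<k^{14}$, then Lemma~\ref{lem:few} finishes the proof. Otherwise we run three phases, with $t$ and $\sigma$ as in Section~\ref{sec:balanced}.

\medskip
\noindent{\bf Phase 1: fixing the blocks.} Throw the items into $t$ blocks, and let each agent say whether the partition is balanced for her. Repeat until all approve. By Lemma~\ref{lem:balanced}, this costs at most $2n$ expected bits. From here on the partition is fixed, and (a) and (b) hold with certainty.

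\medskip
\noindent{\bf Phase 2: serving most agents.} Give each block $\sigma$ seats, and call it {\em open} while it has a free seat. As long as at least $8n/k^{14}$ blocks are open, the next agent in the order $1,2,\ldots$ takes a seat in an open block that is not poor for her. By (a), at least half of the open blocks qualify, so by Lemma~\ref{lem:point} she spends $O(1)$ expected bits.

There are fewer than $n$ seats, so the seating ends with fewer than $8n/k^{14}$ open blocks. As $k^{12}\le n/k^2$, the number of seated agents is at least
$$\sigma\Big(t-\frac{8n}{k^{14}}\Big)\ge(k^{12}-k^{10})\Big(\frac{n}{k^{12}}-1\Big)-\frac{8n}{k^2}\ge n-\frac{10n}{k^2}.$$
Thus the unseated agents are the last $u$ agents, for some $u\le10n/k^2$. (When $k=1$ there are no seats, and $u=n$.)

A block with $h\ge1$ seated agents contains at least $\sigma k_i\ge hk_i$ items of each of them. Divide it among them by Lemma~\ref{lem:few}. Since $h\le k^{12}$, this costs $O(\log(k+1))$ per agent, and it meets the demands of all seated agents.

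\medskip
\noindent{\bf Phase 3: serving the rest.} We maintain a public partition of the blocks into {\em cells}. Each cell $C$ has a public {\em load} $\lambda(C)\in\{0,\ldots,k\}$, and if the load is positive it also has an {\em owner}. The invariant is that $C$ contains at least $\lambda(C)$ of its owner's items. Initially, the bundle of each seated agent $i$ is a cell of load $k_i$ owned by her, and each block in which nobody sat is a cell of load~0.

The unseated agents take turns in increasing order. Agent $j$ makes $k_j$ {\em moves}, each with two steps.
\begin{enumerate}
\item Using Lemma~\ref{lem:point}, she names an {\em eligible} cell, meaning a cell $C$ with $|S_j\cap C|>\lambda(C)$.
\item A set $R\subseteq C$ is drawn by including each item independently with probability $\frac1{k+1}$. Agent $j$ says whether $R$ contains one of her items. The owner of $C$, if there is one, says whether $C\setminus R$ contains at least $\lambda(C)$ of the owner's items. This is repeated until all answers are positive. Then $R$ becomes a cell of load~1 owned by $j$, and $C\setminus R$ inherits the load and the owner of $C$.
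\end{enumerate}

At the end, each agent receives the cells that she owns, and cells of load~0 go to agent~1. Moves preserve the invariant, and the cells of agent $i$ end with total load $k_i$. So all demands are met. It remains to show that moves are always possible and cheap.

Consider step~1 in a move of agent $j$, and let $r=n-j+1$. Only agents $1,\ldots,j$ own cells, and their demands are at most $k_j$, so the total load is at most $jk_j-1$. A cell that is not eligible holds no more items of $S_j$ than its load. Hence the eligible cells hold at least $(n-j)k_j+1\ge r$ items of $S_j$. Let $q$ be the number of eligible cells. By the Cauchy--Schwarz inequality, the fact that cells refine blocks, and (b),
$$r^2\le q\sum_C|S_j\cap C|^2\le q\sum_B|S_j\cap B|^2\le6k^{14}nq .$$
Each block contains at most one cell of load~0, so there are at most $t+nk\le2nk$ cells. Thus a fraction of at least $\frac{1}{12k^{15}}(\frac rn)^2$ of the cells is eligible, and step~1 costs $O(\log(k+1)+\log\frac nr)$ expected bits.

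For step~2, fix $\lambda(C)$ of the owner's items in $C$. As $C$ is eligible, it contains an item of $S_j$ that is not among them. A draw succeeds if $R$ contains this item and misses the fixed ones. This has probability at least $\frac1{k+1}(1-\frac1{k+1})^k\ge\frac1{3(k+1)}$, so step~2 costs $O(k)$ expected bits.

A move therefore costs $O(k+\sqrt{n/r})$. Since $u\le10n/k^2$, the expected cost of Phase~3 is
$$\sum_{r=1}^{u}k\cdot O\Big(k+\sqrt{n/r}\Big)=O\big(k^2u+k\sqrt{nu}\big)=O(n).$$
This proves Theorem~\ref{thm:demand}.\hfill$\blacksquare$

\section{2-valued valuations}

\begin{proposition}
\label{pro:2lower}
If $0<b\le a/m$, then the RCC for 2-valued valuations is at least $m/8$, even when valuations are identical.
\end{proposition}

\begin{proof}
Let $q=\lfloor\frac m{2n}\rfloor$, and let the large items form a uniformly random set of size $qn-1$. The total value $w$ of the small items satisfies $0<w\le a$. The MMS is at least $(q-1)a+w$, as one can form $n-1$ bundles of $q$ large items and put everything else in the last bundle.

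In every allocation, some bundle has at most $q-1$ large items. In an MMS allocation, this bundle must consist of $q-1$ large items and all the small ones, so it has $m-q(n-1)>m/2$ items. Hence a fixed allocation can be MMS only if exactly $q(n-1)$ items lie outside its biggest bundle, and all of them are large. Fewer than half of the items are large, so this has probability at most $2^{-q(n-1)}\le2^{-m/8}$. Apply Lemma~\ref{lem:yao}.
\end{proof}

For the upper bound we use the theorem of~\cite{Fei22}: {\em if all valuations are additive, with item values in the same set $\{a,b\}$, then an MMS allocation exists.} The protocol is that of~\cite{Fei25}, and rests on the reduction to ordered instances~\cite{BL16}.

\begin{proposition}
\label{pro:2upper}
For 2-valued valuations, an MMS allocation can be found deterministically with $O(m\log n)$ bits, and with $m$ bits if valuations are identical.
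\end{proposition}

\begin{proof}
If valuations are identical, one agent sends her valuation, and the protocol outputs an optimal partition for it.

In general, each agent announces her number $m_i$ of large items. This takes $n\lceil\log(m+1)\rceil=O(m\log n)$ bits. Rename the agents so that $m_1\le\cdots\le m_n$. Consider the public instance in which the large items of agent $i$ are the first $m_i$ items. Each agent has the same MMS there as in the true instance. Fix an MMS allocation of the public instance, and suppose that it gives agent $i$ a bundle of $y_i$ items, of which $x_i$ are large for her. Then $x_1+\cdots+x_i\le m_i$, since all the items counted on the left are among the first $m_i$.

So in the true instance, the agents can pick in turn, with agent $i$ taking $x_i$ remaining items that are large for her. The bundles are then filled up to the sizes $y_i$ by a public rule, and every agent gets at least her MMS. The picks take
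$$\sum_i\left\lceil\log\binom{m-x_1-\cdots-x_{i-1}}{x_i}\right\rceil\le n+m\log(n+1)$$
bits, because the product of these binomial coefficients is a multinomial coefficient with $n+1$ parts.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion and open questions}

Taking $m=2kn$ in Proposition~\ref{pro:lower} shows that Theorem~\ref{thm:demand} is tight for all $k\ge1$ and $n\ge2$. We did not try to optimize the powers of $k$, since they affect only the constant factor. For 2-valued valuations, the gap between $\Omega(m)$ and $O(m\log n)$ left in~\cite{Fei25} is not closed here.

Feige suggests heuristically that his prefix procedure alone satisfies all agents with constant probability. If this is true, then for binary valuations one could simply rerun that procedure until it succeeds. We do not know how to prove it.

\end{document}
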